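\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}^{N-1}}
\def\1{\mathbbm{1}}
\def\W{\mathcal{W}}
\def\Su{\mathcal{S}_u}
\def\Sv{\mathcal{S}_v}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Spreading speeds and sets for the Lotka-Volterra system with strong competition: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the two theorems of H.~Guo on the spreading speeds and spreading sets of two strongly competing species in $\R^N$ with possibly unbounded initial supports. The only non-elementary input is the planar bistable front. One subsolution describes the invasion of empty space by either species, and a second one bounds the motion of the interface between them from both sides. The spreading sets are then identified by an earliest-time argument in a backward cone. Two corrections to the original statement on spreading sets are needed. One is a sign in the formula for the speed. The other concerns the extinction of the weaker species on an explicit nowhere dense set, where we show by an example that it can fail.
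\end{abstract}

\section{Introduction and main results}

We consider the competition-diffusion system
\begin{equation}\label{LV}
\begin{cases}
u_t=d\Delta u+ru(1-u-av), & t>0,\ x\in\R^N,\\
v_t=\Delta v+v(1-v-bu), & t>0,\ x\in\R^N,
\end{cases}
\end{equation}
with $N\ge2$ and $d,r,a,b>0$. The initial datum is $(\1_U,\1_V)$, where $U,V\subset\R^N$ are disjoint and measurable. The solution takes values in $[0,1]^2$. The problem is to find the region that each species holds at large times. It was treated by Guo \cite{G} under geometric conditions on $U$ and $V$, and our purpose is to simplify the proof of his results.

\subsection{Known results for a single species}

We write $B_R(x)$ for the open ball, $B_R=B_R(0)$, $\R^+=(0,+\infty)$ and $\widehat x=x/|x|$.

\begin{definition}
A set $\W\subset\R^N$ equal to the interior of its closure is the spreading set of $u$ if, as $t\to+\infty$, $u(t,tx)\to1$ uniformly on compact subsets of $\W$ and $u(t,tx)\to0$ uniformly on compact subsets of $\R^N\setminus\overline\W$. The same term is used for $v$.
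\end{definition}

Without a competitor and with compact initial support, $u$ and $v$ spread at the speeds $c_u=2\sqrt{dr}$ and $c_v=2$, by Aronson and Weinberger \cite{AW}. For general supports, Hamel and Rossi \cite{HR} introduced the bounded and unbounded directions
\begin{align*}
\mathcal B(U)&=\Big\{\xi\in\Sph:\ \liminf_{\tau\to+\infty}\dist(\tau\xi,U)/\tau>0\Big\},\\
\mathcal U(U)&=\Big\{\xi\in\Sph:\ \lim_{\tau\to+\infty}\dist(\tau\xi,U)/\tau=0\Big\},
\end{align*}
and the sets $U_\rho=\{x\in U:\dist(x,\partial U)\ge\rho\}$. Consider the closed cones
\[
K_u=\R^+\mathcal U(U)\cup\{0\},\qquad K_v=\R^+\mathcal U(V)\cup\{0\},
\]
and put, for $i\in\{u,v\}$ and $e\in\Sph$,
\[
T_i(x)=\frac{\dist(x,K_i)}{c_i},\qquad w_i(e)=\frac1{T_i(e)}\in[c_i,+\infty],\qquad \W_i=K_i+B_{c_i}=\{T_i<1\}.
\]
They proved that if $U_\rho\ne\emptyset$ and $\mathcal B(U)\cup\mathcal U(U_\rho)=\Sph$ for some $\rho>0$, then $u$ alone has speed $w_u(e)$ in the direction $e$ and spreading set $\W_u$. Thus $T_i(x)$ is the time at which species $i$ would reach $x$ if it were alone. The functions $T_i$ are positively homogeneous of degree one.

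\subsection{Interaction of two species}

Our first standing assumption is
\begin{itemize}
\item[\textbf{(A1)}] $a>1$ and $b>1$.
\end{itemize}
By Gardner \cite{Ga} and Kan-on \cite{Kan}, there is then a unique speed $c_{uv}$, which lies in $(-c_v,c_u)$, for which the following problem has a solution:
\begin{equation}\label{front}
\begin{cases}
d\Phi''+c_{uv}\Phi'+r\Phi(1-\Phi-a\Psi)=0&\text{in }\R,\\
\Psi''+c_{uv}\Psi'+\Psi(1-\Psi-b\Phi)=0&\text{in }\R,\\
\Phi'<0<\Psi'&\text{in }\R,\\
(\Phi,\Psi)(-\infty)=(1,0),\quad(\Phi,\Psi)(+\infty)=(0,1).
\end{cases}
\end{equation}
The second standing assumption makes $u$ the stronger species:
\begin{itemize}
\item[\textbf{(A2)}] $c_{uv}>0$.
\end{itemize}
Spreading in one dimension was studied by Carr\`ere \cite{Car} and by Peng, Wu and Zhou \cite{PWZ}. In $\R^N$, Bao and Guo \cite{BG} treated compact supports and complementary supports. In the latter case the speed and the spreading set of $u$ are
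\[
w_{uv}(e)=\frac{c_{uv}}{\dist(e,K_u)},\qquad \W_{uv}=K_u+B_{c_{uv}}.
\]
They also obtained the following fact, which is recovered in Remark~\ref{rem:rho}.

\begin{proposition}[\cite{BG}]\label{prop:rho}
Under {\rm(A1)--(A2)}, there is $\rho>0$ such that, if $U=B_\rho$ and $V\subset\R^N\setminus B_\rho$, then $(u,v)(t,\cdot)\to(1,0)$ locally uniformly as $t\to+\infty$.
\end{proposition}

\subsection{Main results}

Let $\rho$ be any radius as in Proposition~\ref{prop:rho}. We assume that, for some $\alpha>0$,
\begin{equation}\label{BUS}
U_\rho\ne\emptyset,\quad V_\alpha\ne\emptyset,\quad \mathcal B(U)\cup\mathcal U(U_\rho)=\mathcal B(V)\cup\mathcal U(V_\alpha)=\Sph.
\end{equation}

\begin{definition}[\cite{G}]
A projection path $P(x,K)$ of $x$ onto a closed set $K$ is a segment joining $x$ to a nearest point of $K$. A set is star-shaped with respect to $K$ if it contains a projection path of each of its points.
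\end{definition}

Let $\|\cdot\|$ be the maximum norm of $\R^2$. The first theorem is \cite[Theorem~1.7]{G}.

\begin{theorem}\label{Th1}
Assume {\rm(A1)--(A2)} and \eqref{BUS}, and let $e\in\Sph$. If some projection path satisfies
\begin{equation}\label{path-u}
w_u(\widehat\xi)>w_v(\widehat\xi)\quad\text{for all }\xi\in P(e,K_u)\setminus\{0\},
\end{equation}
then, as $t\to+\infty$,
\begin{equation}\label{speed-u}
\begin{cases}
\sup_{0\le s\le c}\|(u,v)(t,ste)-(1,0)\|\to0&\text{for }0\le c<w_u(e),\\
\sup_{s\ge c}u(t,ste)\to0&\text{for }c>w_u(e),\\
\sup_{s\ge0}v(t,se)\to0.
\end{cases}
\end{equation}
If some projection path satisfies
\begin{equation}\label{path-v}
w_u(\widehat\xi)<w_v(\widehat\xi)\quad\text{for all }\xi\in P(e,K_v)\setminus\{0\},
\end{equation}
then, as $t\to+\infty$,
\begin{equation}\label{speed-v}
\begin{cases}
\sup_{0\le s\le c}\|(u,v)(t,ste)-(1,0)\|\to0&\text{for }0\le c<w_{uv}(e),\\
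\sup_{c_1\le s\le c_2}\|(u,v)(t,ste)-(0,1)\|\to0&\text{for }w_u(e)<c_1<c_2<w_v(e),\\
\sup_{s\ge c}\|(u,v)(t,ste)\|\to0&\text{for }c>w_v(e).
\end{cases}
\end{equation}
\end{theorem}

The second theorem involves the sets
\begin{equation}\label{Su}
\Su=\W_{uv}\cup\bigcup_{\substack{e\in\Sph\\ w_u(e)\ge w_v(e)}}\ \bigcup_{0<\tau<1}B_{\tau c_{uv}}\big((1-\tau)w_u(e)e\big),\qquad \Sv=\W_v\setminus\overline{\Su},
\end{equation}
where the inner union means $\R^+e+B_{c_{uv}}$ if $w_u(e)=+\infty$, and the nowhere dense set
\[
\Sigma=\big\{w_u(e)e:\ w_u(e)=w_v(e)<+\infty\text{ and }w_u\ge w_v\text{ in a neighborhood of }e\big\}.
\]
It is \cite[Theorem~1.8]{G}, with the two corrections explained in Section~\ref{sec:comments}.

\begin{theorem}\label{Th2}
Assume {\rm(A1)--(A2)} and \eqref{BUS}. Suppose that
\begin{equation}\label{star}
\begin{gathered}
\R^+(\W_u\setminus\overline{\W_v})\cup\{0\}\text{ is star-shaped with respect to }K_u,\\
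\R^+(\W_v\setminus\overline{\W_u})\cup\{0\}\text{ is star-shaped with respect to }K_v,
\end{gathered}
\end{equation}
and that
\begin{equation}\label{dense}
\overline{\{e\in\Sph:w_u(e)>w_v(e)\}}=\{e\in\Sph:w_u(e)\ge w_v(e)\}.
\end{equation}
Then the following hold.
\begin{itemize}
\item[\rm(i)] $\Su$ is the spreading set of $u$.
\item[\rm(ii)] $\Sv$ is the interior of its closure, $v(t,tx)\to1$ uniformly on compact subsets of $\Sv$, and $v(t,tx)\to0$ uniformly on compact subsets of $\R^N\setminus(\overline{\Sv}\cup\Sigma)$. In particular, $\Sv$ is the spreading set of $v$ if $\Sigma=\emptyset$, and more generally whenever $v$ has a spreading set.
\item[\rm(iii)] With $e$ ranging over $\Sph$,
\[
\Su=\{se:0\le s<s_u(e)\},\quad \Sv=\{se:w_u(e)<w_v(e),\ s_u(e)<s<w_v(e)\},
\]
where
\begin{equation}\label{su}
s_u(e)=\sup_{\substack{\xi\in\Sph,\ w_u(\xi)\ge w_v(\xi)\\ \xi\cdot e>c_{uv}/w_u(\xi)}}\ \frac{c_{uv}}{\sqrt{1-(\xi\cdot e)^2}\sqrt{1-\frac{c_{uv}^2}{w_u(\xi)^2}}+\frac{c_{uv}}{w_u(\xi)}\,\xi\cdot e},
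\end{equation}
with $c_{uv}/0=+\infty$, and $s_u(e)=c_{uv}$ if no $\xi$ is admissible. The map $s_u:\Sph\to[c_{uv},+\infty]$ is continuous. It equals $w_u$ where $w_u\ge w_v$, and $w_{uv}\le s_u<w_u$ where $w_u<w_v$.
\end{itemize}
\end{theorem}

\subsection{Comments on Theorems~\ref{Th1}--\ref{Th2}}\label{sec:comments}

\noindent\textbf{The statements.} All hypotheses are those of \cite{G}. The conclusions differ in two places.

First, the formula for $s_u$ is printed in \cite{G} with a factor $\sqrt{c^2+c_{uv}^2}$, where $c$ increases to $w_u(\xi)$. This factor should be $\sqrt{c^2-c_{uv}^2}$, the length of a tangent from $c\xi$ to $B_{c_{uv}}$, as in the example of \cite[Section~1.4]{G}. With this sign, the limit $c\to w_u(\xi)$ gives \eqref{su}.

Second, \cite{G} asserts (ii) without removing $\Sigma$. The two assertions agree unless $\partial\W_v$ touches $\partial\W_u$ from inside without crossing it. We do not prove the assertion at such contact points, because it is false in general.

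\begin{proposition}\label{prop:example}
There are $d,r,a,b,U,V$ satisfying all hypotheses of Theorem~\ref{Th2} for which $\Sv=\emptyset$, $\Sigma$ is a single point $x_*$, and $v(t_n,t_nx_n)\ge1/2$ for some $t_n\to+\infty$ and $x_n\to x_*$.
\end{proposition}

\noindent\textbf{The proofs.} The argument of \cite{G} runs through sixteen lemmas. It imports the scalar theory of \cite{HR} and two sub- and supersolution constructions from \cite{BG}. We use five lemmas and take for granted only the front \eqref{front} with $c_{uv}<c_u$, the comparison principle and standard parabolic theory. There are three main savings.
\begin{itemize}
\item An affine change of the front profile gives both estimates needed from \cite{BG} at once, without time-dependent correctors (Lemma~\ref{lem:front}).
\item One statement, symmetric in $u$ and $v$, does the work of \cite[Lemmas~2.5, 2.6, 3.4, 3.5, 3.7--3.9]{G} (Lemma~\ref{lem:KPP}).
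\item $\Su$ is a sublevel set of a $1/c_{uv}$-Lipschitz function. This lets us replace the iteration over truncated cones in \cite[Lemma~3.11]{G} by the choice of an earliest point in a compact set (Lemma~\ref{lem:Sv}).
\end{itemize}

Several ideas are borrowed. Moving a Dirichlet eigenfunction along a projection path and then holding it fixed is the strategy of \cite{G}, and Lemma~\ref{lem:grow} follows \cite[Lemmas~3.3 and 3.10]{G}. Perturbed fronts go back to Fife and McLeod \cite{FM}; the vectors $p_0,p_1$ below and the idea of smoothing $|x|$ are in \cite{BG}. Hyperbolic rescaling and arrival times belong to the geometric optics approach of \cite{Fr,ES,BBS}, which was applied to competition systems in \cite{LLL}. Testing the interior of a convergence set with balls is in the spirit of Barles and Souganidis \cite{BS}, and Rossi \cite{Ro} used a first-contact argument for spreading sets.

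\medskip
\noindent\textbf{Outline of the paper.} Section~2 contains two comparison estimates. In Section~3 we prove the theorems and then Proposition~\ref{prop:example}, on which they do not depend.

\section{Preliminaries}

By \eqref{BUS} we have $\mathcal U(U)\subset\Sph\setminus\mathcal B(U)\subset\mathcal U(U_\rho)\subset\mathcal U(U)$, so these sets coincide. Hence, for every sequence $\lambda_n\to+\infty$:
\begin{itemize}
\item[(G1)] if $y_n\in U$ and $y_n/\lambda_n\to y$, then $y\in K_u$;
\item[(G2)] if $y\in K_u$, there are $y_n$ with $B_\rho(y_n)\subset U$ and $y_n/\lambda_n\to y$. For $y=0$ we take $y_n$ independent of $n$.
\end{itemize}
The same is true for $V$, $K_v$ and $\alpha$. We first show that neither species is present before its time $T_i$.

\begin{lemma}\label{lem:upper}
As $\lambda\to+\infty$, $u(\lambda t,\lambda x)\to0$ uniformly on compact subsets of $\{(t,x):0\le t<T_u(x)\}$. The same holds for $v$ and $T_v$.
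\end{lemma}

\begin{proof}
Let $\lambda_n\to+\infty$ and $(t_n,x_n)\to(t,x)$ in this set, and fix $t<\theta<\theta'<T_u(x)$. By (G1), $\dist(\lambda_nx_n,U)\ge c_u\theta'\lambda_n$ for large $n$. Since $u_t\le d\Delta u+ru$ and $c_u^2=4dr$, for large $n$ we get
\begin{align*}
u(\lambda_nt_n,\lambda_nx_n)&\le \frac{e^{r\lambda_nt_n}}{\pi^{N/2}}\int_{\R^N}\1_U\big(\lambda_nx_n+2\sqrt{d\lambda_nt_n}\,z\big)e^{-|z|^2}\,{\rm d}z\\
&\le e^{r\theta\lambda_n}\int_{|z|^2\ge r\theta'\lambda_n}e^{-|z|^2}\,{\rm d}z\longrightarrow0.
\end{align*}
The proof for $v$ is identical.
\end{proof}

The next lemma says that the state $(1,0)$ advances at least at speed $c_{uv}$, and that the state $(0,1)$ retreats at most at that speed.

\begin{lemma}\label{lem:front}
Let $q=(1,0)$ and $c_*=c_{uv}$, or let $q=(0,1)$ and $c_*=-c_{uv}$. For all $\gamma<c_*$ and $\varepsilon>0$ there are $\delta,L>0$, independent of $U$ and $V$, with the following property. If $t_0,R\ge0$ and $\|(u,v)(t_0,\cdot)-q\|\le\delta$ in $B_{R+L}(x_0)$, then
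\[
\|(u,v)(t_0+s,x)-q\|\le\varepsilon\quad\text{whenever }s\ge0\text{ and }|x-x_0|\le R+\gamma s.
\]
\end{lemma}

\begin{proof}
Translate $(t_0,x_0)$ to $(0,0)$. Inequalities between vectors are componentwise, and $\mathbf1=(1,1)$. In the two cases put, respectively,
\[
\begin{array}{llll}
W=(u,1-v),&Z=(\Phi,1-\Psi),&D={\rm diag}(d,1),&(r_1,a_1,r_2,a_2)=(r,a,1,b),\\
W=(v,1-u),&Z=(\Psi,1-\Phi)(-\,\cdot),&D={\rm diag}(1,d),&(r_1,a_1,r_2,a_2)=(1,b,r,a).
\end{array}
\]
Then $q$ corresponds to $W=\mathbf1$, and $W_s=D\Delta W+F(W)$ with
\[
F(W)=\big(r_1W_1(1-a_1-W_1+a_1W_2),\ r_2(1-W_2)(a_2W_1-W_2)\big).
\]
Moreover $DZ''+c_*Z'+F(Z)=0$, $Z'<0$, $Z(-\infty)=\mathbf1$ and $Z(+\infty)=0$. By elliptic estimates, $Z'$ and $Z''$ vanish at $\pm\infty$.

\emph{Step 1: a strict planar subsolution.} By (A1), the vectors $p_0=(1,2a_2)$ and $p_1=(2a_1,1)$ satisfy $F'(0)p_0<0$ and $F'(\mathbf1)p_1<0$. Let $M={\rm diag}(p_1-p_0)$ and
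\[
Y=Z-\delta(p_0+MZ).
\]
For small $\delta>0$, $Y$ decreases from $\mathbf1-\delta p_1$ to $-\delta p_0$. Taylor's formula gives, uniformly in $\R$,
\[
DY''+\gamma Y'+F(Y)=(c_*-\gamma)(I-\delta M)(-Z')+\delta\big[MF(Z)-F'(Z)(p_0+MZ)\big]+O(\delta^2).
\]
The bracket is bounded, independent of $\delta$, and has positive limits at $\pm\infty$. The first term is positive, and on each compact interval it is bounded away from zero uniformly for small $\delta$. We can therefore fix $\delta,\nu>0$ such that $\delta p_1<\varepsilon\mathbf1$ and
\[
DY''+\gamma Y'+F(Y)\ge\nu\mathbf1\quad\text{in }\R.
\]

\emph{Step 2: a radial subsolution.} Let $\langle x\rangle=\sqrt{1+|x|^2}$. For $s\ge0$ with $R+\gamma s\ge0$, set
\[
\underline W(s,x)=Y(\xi),\qquad\xi=\langle x\rangle-\ell-R-\gamma s.
\]
Since $1-|\nabla\langle x\rangle|^2=\langle x\rangle^{-2}$ and $0\le\Delta\langle x\rangle\le N/\langle x\rangle$, there is $C=C(d,N)$ with
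\[
\underline W_s-D\Delta\underline W-F(\underline W)\le\Big(-\nu+C\,\frac{\|Y'(\xi)\|+\|Y''(\xi)\|}{\langle x\rangle}\Big)\mathbf1.
\]
At each point, either $\langle x\rangle\ge\ell/2$ or $\xi\le-\ell/2$. So the right-hand side is negative if $\ell$ is large, independently of $R$. Increase $\ell$ so that $Y(\ell)\le0$ and $Y(1-\ell)\ge(1-\varepsilon)\mathbf1$, and let $L=2\ell$. At $s=0$ we have $\underline W\le(1-\delta)\mathbf1\le W$ in $B_{R+L}$, and $\underline W\le0\le W$ elsewhere.

We can write $F(W)-F(\underline W)=A(s,x)(W-\underline W)$ with a bounded matrix $A$ whose off-diagonal entries are $r_1a_1W_1$ and $r_2a_2(1-W_2)$. These are nonnegative whatever the sign of $\underline W$, so the maximum principle for cooperative systems gives $W\ge\underline W$. If $|x|\le R+\gamma s$, then $\xi\le1-\ell$, and hence $W(s,x)\ge(1-\varepsilon)\mathbf1$.
\end{proof}

\begin{remark}\label{rem:rho}
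{\rm Proposition~\ref{prop:rho} follows. Take $\varepsilon$ so small that the spatially constant solution starting from $(1-\varepsilon,\varepsilon)$ tends to $(1,0)$. Apply the lemma with $q=(1,0)$, $\gamma=c_{uv}/2$ and $t_0=R=0$, and let $\rho=L$. Any limit of $(u,v)(t_n+\cdot,\cdot)$ with $t_n\to+\infty$ is an entire solution within $\varepsilon$ of $(1,0)$. Comparison with the spatially constant solution, started at arbitrarily negative times, shows that it equals $(1,0)$.}
\end{remark}

\section{Proofs of Theorems~\ref{Th1}--\ref{Th2}}

Let $\Omega_u$ be the set of $x\in\R^N$ such that
\[
(u,v)(t_n,t_nx_n)\to(1,0)\quad\text{for all sequences }t_n\to+\infty,\ x_n\to x.
\]
Define $\Omega_v$ in the same way, with limit $(0,1)$. The convergence of $(u,v)(t,tx)$ is then uniform on each compact subset of $\Omega_u$ or of $\Omega_v$.

\subsection{Proof of Theorem~\ref{Th1}}

We begin with the ground that $u$ gains whether or not $v$ is present.

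\begin{lemma}\label{lem:grow}
One has $\W_{uv}\subset\Omega_u$. If $y\in\Omega_u$ and $0<\tau<1$, then $B_{\tau c_{uv}}((1-\tau)y)\subset\Omega_u$.
\end{lemma}

\begin{proof}
Let $t_n\to+\infty$ and $x_n\to x$. Given $0<\gamma<c_{uv}$ and $\varepsilon>0$, take $\delta,L$ from Lemma~\ref{lem:front} with $q=(1,0)$. We apply that lemma twice with $R=0$.

Suppose $|x-y|<\gamma$ with $y\in K_u$, and take $y_n$ from (G2) with $\lambda_n=t_n$. By Proposition~\ref{prop:rho} and comparison, there is $t_0$, independent of $n$, at which $(u,v)$ is $\delta$-close to $(1,0)$ in $B_L(y_n)$. For large $n$ we have $|t_nx_n-y_n|\le\gamma(t_n-t_0)$.

Suppose instead $|x-(1-\tau)y|<\gamma\tau$ with $y\in\Omega_u$, and put $s_n=(1-\tau)t_n$. For large $n$, $(u,v)(s_n,\cdot)$ is $\delta$-close to $(1,0)$ in $B_L(s_ny)$, and $|t_nx_n-s_ny|\le\gamma(t_n-s_n)$.

In both cases $\|(u,v)(t_n,t_nx_n)-(1,0)\|\le\varepsilon$ for large $n$. Since $\varepsilon$ and $\gamma$ are arbitrary, the lemma follows.
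\end{proof}

Next comes the invasion of empty space.

\begin{lemma}\label{lem:KPP}
Let $T_u(x)<1<T_v(x)$, and suppose that $T_u<T_v$ on $P(x,K_u)\setminus\{0\}$ for some projection path. Then $x\in\Omega_u$. The same holds with $u$ and $v$ exchanged.
\end{lemma}

\begin{proof}
Let $t_n\to+\infty$ and $x_n\to x$. Lemma~\ref{lem:upper} gives $v(t_n,t_nx_n)\to0$, so we must show that $u(t_n,t_nx_n)\to1$. Let $y\in K_u$ be the endpoint of the path, and take $y_n$ from (G2) with $\lambda_n=t_n$. For $\tau\in(T_u(x),1)$, define
\[
X_n(s)=y_n+\min(s,\tau t_n)\,\zeta_n,\qquad\zeta_n=\frac{t_nx_n-y_n}{\tau t_n}\longrightarrow\zeta=\frac{x-y}\tau.
\]
Note that $|\zeta|<c_u$. The point $X_n(s)$ travels from $y_n$ to $t_nx_n$ and then rests there.

\emph{Step 1: $v$ is small near $X_n$.} We claim that $\tau$ can be chosen so that, for all $\eta,R>0$, there is $s_0>0$ with
\begin{equation}\label{tube}
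av(s,z)\le\eta\quad\text{for }s_0\le s\le t_n,\ z\in B_R(X_n(s))\text{ and all large }n.
\end{equation}

If $y\ne0$, the path avoids $0$, since $0\in K_u$ and $y$ is a nearest point of $K_u$. Hence
\[
T_v(y+\kappa(x-y))>T_u(y+\kappa(x-y))=\kappa T_u(x)\quad\text{for all }\kappa\in[0,1].
\]
By compactness, the left-hand side exceeds $\kappa\tau$ on $[0,1]$ if $\tau$ is close to $T_u(x)$. Since also $T_v(x)>1$, the curve $X(\theta)=y+\min(\theta/\tau,1)(x-y)$ satisfies $T_v(X(\theta))>\theta$ on $[0,1]$. Now $X_n(\theta t_n)/t_n\to X(\theta)$ uniformly, so \eqref{tube} follows from Lemma~\ref{lem:upper} with $\lambda=t_n$.

If $y=0$, any $\tau$ will do. Let $B$ be a closed ball centered at $x$ on which $T_v>1$, and put $\lambda=\min(s/\tau,t_n)\ge s$. Then $|z-\lambda x_n|\le R+|y_n|$, and $y_n$ is constant. So $(s,z)/\lambda\in[0,1]\times B$ for large $s$ and $n$, and Lemma~\ref{lem:upper} again gives \eqref{tube}.

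\emph{Step 2: travelling.} Fix $\eta>0$ with $3\eta<1-|\zeta|^2/c_u^2$. Choose $R$ so that the principal Dirichlet eigenvalue of $-d\Delta$ in $B_R$ is $r\eta$, and let $\varphi$ be the eigenfunction with $\max\varphi=\varphi(0)=1$. In the region described in \eqref{tube}, $u$ is a supersolution of
\begin{equation}\label{KPP}
w_s-d\Delta w=rw(1-\eta-w).
\end{equation}
We have $u_s\ge d\Delta u-rau$ everywhere, $u(0,\cdot)=1$ in $B_\rho(y_n)$, and $|X_n(s_0)-y_n|\le c_us_0$ for large $n$. Hence $u(s_0,\cdot)\ge m$ in $B_R(X_n(s_0))$, with $m>0$ independent of $n$. Put
\[
\underline u(s,z)=\delta\,e^{-\zeta_n\cdot(z-X_n(s))/(2d)}\varphi(z-X_n(s)),\qquad\delta=\min(m,\eta)\,e^{-c_uR/(2d)}.
\]
For large $n$, $s<\tau t_n$ and $z\in B_R(X_n(s))$, we have $\underline u\le\min(m,\eta)$ and
\[
\underline u_s-d\Delta\underline u=r\big(\eta+|\zeta_n|^2/c_u^2\big)\underline u\le r(1-2\eta)\underline u\le r\underline u(1-\eta-\underline u).
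\]
Since $\underline u$ vanishes on $\partial B_R(X_n(s))$, comparison on $[s_0,\tau t_n]$ gives
\[
u(\tau t_n,t_nx_n+\cdot)\ge g_0\varphi\quad\text{in }B_R,\qquad g_0=\delta e^{-c_uR/(2d)}.
\]

\emph{Step 3: resting.} Let $g'=rg(1-2\eta-g)$ with $g(0)=g_0$. As $\varphi\le1$, the function $g(s-\tau t_n)\varphi(z-t_nx_n)$ is a subsolution of \eqref{KPP} in $B_R(t_nx_n)$. Comparison on $[\tau t_n,t_n]$ yields
\[
u(t_n,t_nx_n)\ge g((1-\tau)t_n)\longrightarrow1-2\eta.
\]
Letting $\eta\to0$, we get $x\in\Omega_u$. We used neither (A2) nor the size of $\rho$, so the same proof applies to $v$, with $(1,1,b,\alpha)$ in place of $(d,r,a,\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
Lemma~\ref{lem:upper}, with $\lambda=st$ and the compact set $[0,1/c]\times\{e\}$, gives
\begin{equation}\label{far}
\sup_{s\ge c}u(t,ste)\to0\ \text{ if }c>w_u(e),\qquad\sup_{s\ge c}v(t,ste)\to0\ \text{ if }c>w_v(e).
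\end{equation}
Assume \eqref{path-u}. By homogeneity and Lemma~\ref{lem:KPP}, $ce\in\Omega_u$ for $w_v(e)<c<w_u(e)$. By Lemma~\ref{lem:grow}, $\Omega_u$ contains the segment from $0$ to any of its points. Therefore
\begin{equation}\label{ray}
ce\in\Omega_u\quad\text{for }0\le c<w_u(e).
\end{equation}
As $w_v(e)<w_u(e)$, \eqref{far} and \eqref{ray} give all three lines of \eqref{speed-u}. Under \eqref{path-v}, the three lines of \eqref{speed-v} follow, in order, from Lemma~\ref{lem:grow}, Lemma~\ref{lem:KPP} for $v$, and \eqref{far}.
\end{proof}

\subsection{Proof of Theorem~\ref{Th2}}

We now assume \eqref{star} and \eqref{dense}. By homogeneity, $\R^+(\W_u\setminus\overline{\W_v})=\{T_u<T_v\}$, and likewise with $u$ and $v$ exchanged. So \eqref{star} gives \eqref{path-u} whenever $w_u(e)>w_v(e)$, and \eqref{path-v} whenever $w_u(e)<w_v(e)$.

The closed cone $E=\{T_u\le T_v\}$ contains $K_u$. We shall see that the arrival time of $u$ in the presence of $v$ is
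\begin{equation}\label{T}
T(x)=\min_{y\in E}\Big(T_u(y)+\frac{|x-y|}{c_{uv}}\Big).
\end{equation}
This function is positively homogeneous and $1/c_{uv}$-Lipschitz. Since $T_u$ is $1/c_u$-Lipschitz and $c_{uv}<c_u$,
\begin{equation}\label{order}
T=T_u\le T_v\ \text{ in }E,\qquad T_v<T_u<T\ \text{ in }\R^N\setminus E.
\end{equation}
The set $\{T<1\}$ is the union of the balls $B_{c_{uv}(1-T_u(y))}(y)$ over $y\in E$ with $T_u(y)<1$. The centers $y\in K_u$ contribute $\W_{uv}$, which includes the terms of \eqref{Su} with $w_u(e)=+\infty$. The other centers are the points $(1-\tau)w_u(e)e$ in \eqref{Su}. Hence, by homogeneity,
\begin{equation}\label{levels}
\Su=\{T<1\},\qquad\overline{\Su}=\{T\le1\},\qquad\Sv=\{T_v<1<T\}.
\end{equation}

\begin{lemma}\label{lem:Sv}
One has $\Sv\subset\Omega_v$.
\end{lemma}

\begin{proof}
Consider the open set $Q=\{(t,x):t>0,\ x/t\in{\rm int}\,\Omega_v\}$. On its compact subsets, $(u,v)(\lambda t,\lambda x)\to(0,1)$ uniformly as $\lambda\to+\infty$. It has two properties.
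\begin{itemize}
\item[(a)] If $T_v(x)<t<T_u(x)$, then $(t,x)\in Q$.
\item[(b)] If $h>0$ and $\{t-h\}\times\overline{B_{c_{uv}h}(x)}\subset Q$, then $(t,x)\in Q$.
\end{itemize}
Property (a) holds because the open set $\{T_v<1<T_u\}$ lies in $\Omega_v$, by \eqref{star} and Lemma~\ref{lem:KPP}. For (b), choose $k>c_{uv}$ and $\kappa>0$ with $\{t-h\}\times\overline{B_{kh+2\kappa}(x)}\subset Q$. For $x'\in B_\kappa(x)$ and large $\lambda$, apply Lemma~\ref{lem:front} with $q=(0,1)$, $\gamma=-k$, $(t_0,x_0)=\lambda(t-h,x')$, $R=\lambda kh$ and $s=\lambda h$. It shows that $(u,v)(\lambda t,\lambda x')\to(0,1)$ uniformly in $x'\in B_\kappa(x)$, which gives (b).

Suppose now that $z\in\Sv\setminus\Omega_v$. The set
\[
\Gamma=\big\{(t,x)\notin Q:\ T_u(x)\le t,\ \ |x-z|\le c_{uv}(1-t)\big\}
\]
is compact, and it contains $(1,z)$ by (a). Take $(t,x)\in\Gamma$ with $t$ minimal. By the Lipschitz bound on $T$,
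\[
T(x)\ge T(z)-(1-t)>t\ge T_u(x),
\]
so \eqref{order} gives $T_v(x)<T_u(x)\le t$. Thus, for small $h>0$, every $x'\in\overline{B_{c_{uv}h}(x)}$ satisfies $T_v(x')<t-h$, as well as $|x'-z|\le c_{uv}(1-t+h)$. Each such point $(t-h,x')$ lies in $Q$: by (a) if $T_u(x')>t-h$, and by the minimality of $t$ otherwise. Then (b) gives $(t,x)\in Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
By \eqref{levels} and homogeneity, $\Su$ and $\Sv$ are the interiors of the closed sets $\{T\le1\}$ and $\{T_v\le1\le T\}$. So each is the interior of its closure.

(i) Let $T(x)<1$, and take $y\in E$ with $|x-y|/c_{uv}<1-T_u(y)$. If $y=0$, then $x\in\W_{uv}\subset\Omega_u$. Otherwise, by \eqref{dense}, we may move $y$ slightly so that in addition $T_u(y)<T_v(y)$. Choose $\tau$ with $|x-y|/c_{uv}<\tau<1-T_u(y)$. Then $y/(1-\tau)\in\Omega_u$ by \eqref{ray}, and $x\in\Omega_u$ by Lemma~\ref{lem:grow}. Hence $\Su\subset\Omega_u$.

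If $T(x)>1$, then by \eqref{order} either $T_u(x)>1$ or $x\in\Sv$. Lemma~\ref{lem:upper} or Lemma~\ref{lem:Sv} then gives $u(t_n,t_nx_n)\to0$ for all $t_n\to+\infty$ and $x_n\to x$. This proves (i).

(ii) The convergence in $\Sv$ is Lemma~\ref{lem:Sv}. By $\Su\subset\Omega_u$ and Lemma~\ref{lem:upper}, $v(t,tx)\to0$ uniformly on compact subsets of $\{T<1\}\cup\{T_v>1\}$. It remains to see that any $x\notin\Sigma$ with $T_v(x)\le1\le T(x)$ lies in $\overline{\Sv}$. If $T_v(x)<T(x)$, then $\lambda x\in\Sv$ for some $\lambda$ arbitrarily close to $1$. Otherwise \eqref{order} gives $T_u(x)=T_v(x)=1$. As $x\notin\Sigma$, there are then $x_n\notin E$ with $x_n\to x$. The points $x_n/T_u(x_n)$ tend to $x$, and they lie in $\Sv$ by \eqref{order}.

Since $\Sigma$ has empty interior, these limits force any spreading set of $v$ to have the same closure as $\Sv$, and so to equal $\Sv$.

(iii) Define $s_u(e)=1/T(e)$. Everything except \eqref{su} follows from \eqref{order}, \eqref{levels} and the bound $T\le\dist(\cdot,K_u)/c_{uv}$, which holds because $K_u\subset E$. To get \eqref{su}, minimize in \eqref{T} along each ray of $E$. For $\xi\in E\cap\Sph$, write $\xi\cdot e=\cos\theta$ and $c_{uv}/w_u(\xi)=\cos\beta$, with $\theta\in[0,\pi]$ and $\beta\in(0,\pi/2]$. We must minimize over $\ell\ge0$ the function
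\[
f(\ell)=c_{uv}T_u(\ell\xi)+|e-\ell\xi|=\ell\cos\beta+\sqrt{(\cos\theta-\ell)^2+\sin^2\theta}.
\]
If $\theta\ge\beta$, then $f(\ell)\ge\ell\cos\beta+1-\ell\cos\theta\ge1=f(0)$. If $\theta<\beta$, the Cauchy--Schwarz inequality gives
\[
f(\ell)\ge\ell\cos\beta+(\cos\theta-\ell)\cos\beta+\sin\theta\sin\beta=\cos(\beta-\theta),
\]
with equality at $\ell=\sin(\beta-\theta)/\sin\beta$. The condition $\theta<\beta$ is the constraint $\xi\cdot e>c_{uv}/w_u(\xi)$ in \eqref{su}, and $\cos(\beta-\theta)$ is the denominator there.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:example}}

Take $d=a=3/2$, $r=1/3$ and $b=11/6$, so that $c_u=\sqrt2$. Substitution shows that \eqref{front} is solved by
\[
\Phi(\xi)=\big(1+e^{\xi/\sqrt6}\big)^{-1},\qquad\Psi=(1-\Phi)^2,\qquad c_{uv}=\sqrt6/12,
\]
an exact front of the type found by Rodrigo and Mimura \cite{RM}. Thus (A1)--(A2) hold.

Fix $e_0\in\Sph$, let $\vartheta(x)$ be the angle between $x\ne0$ and $e_0$, and let $V=B_{1/2}(e_0)$. Then $K_v=\{0\}$ and $w_v\equiv2$. Put $\theta_k=\frac\pi4(1+\frac1k)$ and
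\[
U^n=\bigcup_{k=1}^n\{x:\ |x|>R_k,\ \vartheta(x)\ge\theta_k\},\qquad U=\bigcup_{n\ge1}U^n,
\]
where $R_1=1$ and the other radii are chosen inductively. Let $(u^n,v^n)$ be the solution with initial supports $U^n$ and $V$. We use the standard fact that, for initial data with values in $[0,1]^2$, convergence in $L^1_{loc}$ implies pointwise convergence of the solutions at positive times.

The pair $(U^n,V)$ satisfies \eqref{BUS}, and for it $w_u(e_0)=\sqrt2/\sin\theta_n<2$. So \eqref{path-v} holds at $e_0$. Theorem~\ref{Th1} gives $t_n\ge n$ and $x_n$ with $|x_n-2e_0|<1/n$ and $v^n(t_n,t_nx_n)>1/2$. By induction, $v^n(t_k,t_kx_k)>1/2$ for all $k\le n$, provided we choose each $R_{n+1}$ so large that these finitely many inequalities persist for $v^{n+1}$. Letting $n\to+\infty$, we find that the solution with supports $U$ and $V$ satisfies $v(t_k,t_kx_k)\ge1/2$ for every $k$.

It remains to check the hypotheses for $(U,V)$. On the sphere, $\mathcal B(U)=\{\vartheta<\pi/4\}$ and $\mathcal U(U_\rho)=\{\vartheta\ge\pi/4\}$, so \eqref{BUS} holds. Moreover $w_u(e)=\sqrt2/\sin(\pi/4-\vartheta(e))$ if $\vartheta(e)<\pi/4$, and $w_u(e)=+\infty$ otherwise. Thus $w_u>w_v$ except at $e_0$, where both equal $2$. This gives \eqref{dense}, $\Sv=\emptyset$ and $\Sigma=\{2e_0\}$. Along a projection path towards $K_u$, $T_u$ decreases at rate $1/\sqrt2$ and $T_v$ at rate at most $1/2$, so the inequality $T_u<T_v$ is preserved. This is the first condition in \eqref{star}, and the second set in \eqref{star} is $\{0\}$. \qed

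\begin{thebibliography}{99}
\small
\bibitem{AW} D.~G. Aronson, H.~F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, \emph{Adv. Math.} 30 (1978), 33--76.

\bibitem{BG} H. Bao, H. Guo, Asymptotic speeds of spreading for the Lotka-Volterra system with strong competition in $\R^N$, arXiv:2411.13781.

\bibitem{BBS} G. Barles, L. Bronsard, P.~E. Souganidis, Front propagation for reaction-diffusion equations of bistable type, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 9 (1992), 479--496.

\bibitem{BS} G. Barles, P.~E. Souganidis, A new approach to front propagation problems: theory and applications, \emph{Arch. Ration. Mech. Anal.} 141 (1998), 237--296.

\bibitem{Car} C. Carr\`ere, Spreading speeds for a two-species competition-diffusion system, \emph{J. Differential Equations} 264 (2018), 2133--2156.

\bibitem{ES} L.~C. Evans, P.~E. Souganidis, A PDE approach to geometric optics for certain semilinear parabolic equations, \emph{Indiana Univ. Math. J.} 38 (1989), 141--172.

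\bibitem{FM} P.~C. Fife, J.~B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, \emph{Arch. Ration. Mech. Anal.} 65 (1977), 335--361.

\bibitem{Fr} M. Freidlin, Limit theorems for large deviations and reaction-diffusion equations, \emph{Ann. Probab.} 13 (1985), 639--675.

\bibitem{Ga} R.~A. Gardner, Existence and stability of travelling wave solutions of competition models: a degree theoretic approach, \emph{J. Differential Equations} 44 (1982), 343--364.

\bibitem{G} H. Guo, Spreading dynamics for the Lotka-Volterra system with general initial supports: the strong competition, arXiv:2602.21537.

\bibitem{HR} F. Hamel, L. Rossi, Spreading speeds and spreading sets of reaction-diffusion equations, arXiv:2105.08344.

\bibitem{Kan} Y. Kan-on, Parameter dependence of propagation speed of travelling waves for competition-diffusion equations, \emph{SIAM J. Math. Anal.} 26 (1995), 340--363.

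\bibitem{LLL} Q. Liu, S. Liu, K.-Y. Lam, Asymptotic spreading of interacting species with multiple fronts I: a geometric optics approach, arXiv:1908.05025.

\bibitem{PWZ} R. Peng, C.-H. Wu, M. Zhou, Sharp estimates for the spreading speeds of the Lotka-Volterra diffusion system with strong competition, arXiv:1908.05539.

\bibitem{RM} M. Rodrigo, M. Mimura, Exact solutions of a competition-diffusion system, \emph{Hiroshima Math. J.} 30 (2000), 257--270.

\bibitem{Ro} L. Rossi, The Freidlin-G\"artner formula for general reaction terms, arXiv:1503.09010.
\end{thebibliography}

\end{document}
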